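\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\RI}{\operatorname{RI}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{On the Risk Inflation of Post-Model-Selection Estimators Under Arbitrary Designs: The Optimal Penalty and the Minimax Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the risk inflation caused by selecting among $p$ regressors and then fitting least squares. For orthogonal designs, Foster and George (1994) showed that the best attainable risk inflation is asymptotically $2\log p$, and that a penalty of $2\log p$ per regressor attains it. For general designs they obtained only bounds. We determine both quantities in the worst case over designs. The optimal penalty is $(4+o(1))\log p$, and its risk inflation is $(8+o(1))\log p$; with the penalty $2\log p$, risk inflation is not even of order $\log p$. Penalized least squares is not the best way to select, however: the minimax risk inflation over all selection procedures is $(2+o(1))\log_2 p\approx 2.885\log p$. More generally, the minimax risk of post-model-selection estimators over $k$-sparse parameters is $(2+o(1))k\log_2(p/k)$ for the least favorable design, whenever $k=o(p)$.
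\end{abstract}

\section{Introduction}

Selecting a subset of regressors and fitting it by least squares is a routine way of estimating a regression function. Foster and George (1994) proposed to judge such a procedure by its \emph{risk inflation}, the largest ratio of its risk to the risk of least squares in the smallest correct model. For $p$ orthogonal regressors they showed that the minimal risk inflation is asymptotically $2\log p$. It is attained by adding $2\log p$ per regressor to the residual sum of squares, which is their risk inflation criterion (RIC); see also Donoho and Johnstone (1994). For nonorthogonal regressors they gave bounds for the optimal penalty. This leaves two questions: What is the optimal penalty if nothing is assumed about the design, and how small can risk inflation be made by any selection procedure?

Later work gives sharp constants for special designs, or sharp orders for general ones. For $k$-sparse parameters and orthogonal designs, Abramovich, Benjamini, Donoho and Johnstone (2006) and Wu and Zhou (2013) show that model selection attains the minimax risk $(2+o(1))k\log(p/k)$ over wide ranges of $k$. Su and Cand\`es (2016) and Guo, Ghosh, Weng and Maleki (2024) obtain the same constant for Gaussian random designs, using shrinkage estimators. For arbitrary designs, penalized least squares attains the order $k\log(ep/k)$; see Birg\'e and Massart (2001, 2007), Abramovich and Grinshtein (2010), and Verzelen (2012). The constants in the bounds of Birg\'e and Massart diverge as the penalty approaches its minimal value. The exponential weights of Leung and Barron (2006), see also Rigollet and Tsybakov (2011), attain the leading constant $4$ for every design, but they average over models instead of selecting one. We know of no earlier determination of the worst-case constant, either for penalized least squares or for selection procedures in general.

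Here we answer both questions. A related work is the analysis of thresholding estimators in P\"otscher and Leeb (2009). They let the true parameter move on the scale of the threshold, and find that on this scale the estimation error collapses to point masses, from which the worst case can be read off. They also derive impossibility results from parameters that the data cannot tell apart. We state Theorem \ref{th:moving} in the style of their limit results, letting the design move together with the parameter. The results, for the worst-case design, are as follows.

\begin{enumerate}
\item The penalty $2c\log p$ has risk inflation $(2c^2/(c-1)+o(1))\log p$ for $1<c\le2$. The unique asymptotically optimal choice is $c=2$, which gives $8\log p$. For $c\le 1$, and hence for RIC, risk inflation is of larger order than $\log p$ (Theorem \ref{th:penalty}).
\item No selection procedure has risk inflation below $(2-o(1))\log_2p$ (Theorem \ref{th:lower}). The orthogonal benchmark is thus missed by the factor $1/\log2$.
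\item For every design there is a selection procedure with risk inflation at most $(2+o(1))\log_2p$ (Theorem \ref{th:upper}).
\end{enumerate}

The last result is the least obvious one. Its proof constructs, for each prior, a selection rule based on two rounds of posterior sampling, and bounds the Bayes risk of this rule by a spectral comparison of two noise levels.

Section \ref{s:model} describes the model and the estimators. Penalized least squares is treated in Section \ref{s:pls}, and the optimal selection procedure in Section \ref{s:upper}. Section \ref{s:lower} contains the matching impossibility result, and Section \ref{s:concl} concludes. The spectral comparison is proved in the appendix.

\section{The Model and the Estimators\label{s:model}}

Consider
\[
Y=\mu+u,\qquad \mu=X\beta,\qquad u\sim N(0,I_n),
\]
where $X$ is a nonrandom $n\times p$ matrix of rank $p$ with columns $x_1,\dots,x_p$. The error variance is taken to be known and is set equal to one. The symbol $\sup_X$ refers to all such matrices, with $p$ fixed and $n\ge p$ arbitrary. Limits are taken as $p\to\infty$, and $\log$ is the natural logarithm.

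Write $\|\beta\|_0$ for the number of nonzero coefficients, and put $k(\beta)=\max(1,\|\beta\|_0)$. The risk and the risk inflation of an estimator $\hat\mu$ are
\[
R(\hat\mu,\beta)=E_\beta\|\hat\mu-\mu\|^2,\qquad
\RI(X,\hat\mu)=\sup_{\beta\in\mathbb R^p}R(\hat\mu,\beta)/k(\beta).
\]
[Least squares in the smallest correct model has risk $\|\beta\|_0$.] For $M\subseteq\{1,\dots,p\}$, let $P_M$ be the orthogonal projection on the span of $\{x_j:j\in M\}$. Three kinds of estimators will be of interest.

\begin{enumerate}
\item A \emph{post-model-selection estimator} is $P_{\hat M}Y$, where $\hat M$ is a measurable function of $Y$ that may depend on $X$. We write $\mathcal S(X)$ for this class.

\item The \emph{penalized least-squares estimator} $\hat\mu_\Pi\in\mathcal S(X)$ takes $\hat M$ to minimize $\|Y-P_MY\|^2+\Pi|M|$, where $\Pi\ge0$. For orthogonal $X$ this is hard thresholding. RIC corresponds to $\Pi=2\log p$.

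\item More generally, $\hat\mu_\psi=X\hat b$, where $\hat b$ is a global minimizer of
\[
\|Y-Xb\|^2+\sum_{j=1}^p\psi(\|x_j\|b_j).
\]
Here $\psi:\mathbb R\to[0,\Pi]$ is lower semicontinuous, $\psi(0)=0$, and $\psi(t)=\Pi$ for $|t|>p$. The choice $\psi(t)=\Pi\,\mathbf 1(t\ne0)$ gives $\hat\mu_\Pi$. The SCAD estimator of Fan and Li (2001), with tuning parameters $\lambda$ and $a$ such that $a\lambda\le p$, is of this form with $\Pi=(a+1)\lambda^2$.
\end{enumerate}

\section{The Risk of Penalized Least Squares\label{s:pls}}

\subsection{A finite-sample bound}

The first result follows the method of Birg\'e and Massart (2001), with attention paid to the constant.

\begin{proposition}\label{pr:finite}
Let $p\ge3$, $\kappa=2\log p+2$, and $\Pi=b\kappa$ with $b>1$. Then, for every $X$ and $\beta$,
\[
R(\hat\mu_\Pi,\beta)\le\frac{b}{b-1}\Big(\Pi\|\beta\|_0+8b\sqrt{1+\log p}\Big).
\]
\end{proposition}

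\begin{proof}
For each $M$ put $B_M=\|\mu-P_M\mu\|$ and $\xi_M=-u'(\mu-P_M\mu)/B_M$, with $\xi_M=0$ if $B_M=0$. Put $w_M=\xi_M^2+\|P_Mu\|^2$ and $D_M=|B_M-\xi_M|$. Then
\begin{gather*}
\|Y-P_MY\|^2=\|u\|^2+D_M^2-w_M,\\
\|P_MY-\mu\|=(B_M^2+\|P_Mu\|^2)^{1/2}\le D_M+w_M^{1/2}.
\end{gather*}
Comparing $\hat M$ with the support of $\beta$ gives $D_{\hat M}^2+\Pi|\hat M|\le\Pi\|\beta\|_0+w_{\hat M}$. Let $\Delta=\max_M(w_M-\kappa|M|)$. Since $\Pi|\hat M|\ge b(w_{\hat M}-\Delta)$, the Cauchy--Schwarz inequality yields
\[
\|\hat\mu_\Pi-\mu\|^2\le\frac b{b-1}\big(D_{\hat M}^2+(b-1)w_{\hat M}\big)\le\frac b{b-1}\big(\Pi\|\beta\|_0+b\Delta\big).
\]
It remains to bound $E\Delta$. Each $w_M$ is chi-square distributed with at most $|M|+1$ degrees of freedom. With $\nu=(\log p)/\kappa\ge1/4$ and $r=(1-2\nu)^{-1/2}=\sqrt{1+\log p}$ we get
\[
Ee^{\nu\Delta}\le\sum_Mr^{|M|+1}p^{-|M|}\le re^r\le e^{2r}.
\]
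Jensen's inequality now gives $E\Delta\le8r$.
\end{proof}

For $\Pi\sim2c\log p$ with $c>1$, this bounds risk inflation by $(c^2/(c-1)+o(1))\,2\log p$. One might suspect that the pole at $c=1$ comes from the proof, because it is absent for orthogonal designs. We show next that it is real.

\subsection{Asymptotic behavior under moving parameters}

Put $\eta=(2\log p)^{1/2}$, $\theta=p^{-3}$, $\ell=\lfloor\log p\rfloor$, and $q=\lfloor p/(3\ell^3)\rfloor$. For positive integers $k$ and $m$, the \emph{$(k,m)$-block} is the regression
\begin{equation}\label{block}
Y_{ig}=\alpha_i+\sum_{j=1}^q\gamma_{gj}+u_{ig},\qquad W_{gj}=\theta\gamma_{gj}+\varepsilon_{gj},
\end{equation}
where $i\le k$, $g\le m$, $j\le q$, and all errors are independent $N(0,1)$. It is a two-way layout with $k$ row effects, in which each of the $m$ column effects is represented by a group of $q$ nearly identical regressors. Its design matrix has full column rank.

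Let $X^{(p)}$ be block diagonal. It contains one $(k,m)$-block for each pair $k,m\le\ell$, and an identity matrix that brings the number of columns to $p$. For large $p$ the identity matrix has at least $p/3$ columns. Both the criterion defining $\hat\mu_\psi$ and the loss are sums over blocks, so each block can be studied separately. The design $X^{(p)}$ does not depend on the penalty.

In the $(k,m)$-block we consider the true parameter
\begin{equation}\label{moving}
\alpha_1=\dots=\alpha_k=\zeta\eta/\theta,\qquad\gamma=0,
\end{equation}
which has $k$ nonzero coefficients. One regressor from each group reproduces the mean of the $Y_{ig}$ exactly, at the price of an error $\zeta\eta$ in $m$ of the $W_{gj}$. Thus $\zeta$ measures the distance to these wrong models in units of the threshold $\eta$. Let $L$ denote the squared error of $\hat\mu_\psi$ within the block.

\begin{theorem}\label{th:moving}
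Fix $k$, $m$, and $\zeta>0$. Suppose that $\Pi/\eta^2\to c<\infty$ and that the true parameter satisfies (\ref{moving}). Put $\omega=c-1+(\zeta-1)^2$.
\begin{enumerate}
\item Assume $(\zeta-1)^2<c-1$. Then $L/\eta^2$ converges in probability to $m\zeta^2$ if $m\omega<kc$, and to $0$ if $m\omega>kc$.
\item Assume $c=\zeta=k=1$. Then $P(L\le C\eta^2)\to0$ for every $C<m/16$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $(\alpha,\gamma)$ denotes the argument of the criterion. Write $z_{gj}=\theta\gamma_{gj}$ and $r_{ig}=Y_{ig}-\alpha_i-\sum_j\gamma_{gj}$. After subtracting $\sum\varepsilon_{gj}^2$, the criterion is
\[
Q=\sum r_{ig}^2+\sum(z_{gj}^2-2z_{gj}\varepsilon_{gj})+\text{penalty},
\]
and at the minimizer $L=\sum(u_{ig}-r_{ig})^2+\sum z_{gj}^2$. Since $\log q\sim\log p$, both $\bar\eta=\max_{g,j}|\varepsilon_{gj}|$ and each $\max_j\varepsilon_{gj}$ equal $(1+o_P(1))\eta$.

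We evaluate $Q$ at two points. The first is the true parameter. The second has $\alpha=0$, has $z_{gj}=\zeta\eta$ at the largest $\varepsilon_{gj}$ of each group, and has $z_{gj}=0$ elsewhere. At both points $r_{ig}=u_{ig}$. Because $\zeta^2-2\zeta+c=\omega$, we obtain
\begin{equation}\label{Qup}
\min Q\le\big(\min(kc,m\omega)+o_P(1)\big)\eta^2.
\end{equation}

Now consider the minimizer. Call a coefficient \emph{active} if its absolute value, multiplied by the norm of its regressor, exceeds $p$. Let $A$ index the active $\alpha_i$, and let $T_g$ index the active $\gamma_{gj}$ in group $g$. All regressors have norm at least one, so the inactive $z_{gj}$ have total absolute value at most $1/p$. Hence
\begin{equation}\label{Qlow}
Q\ge\sum r_{ig}^2+\Pi|A|+\sum_g\sum_{j\in T_g}\big(z_{gj}^2-2\bar\eta|z_{gj}|+\Pi\big)-2\bar\eta/p.
\end{equation}
Each summand of the double sum is at least $\Pi-\bar\eta^2=(c-1+o_P(1))\eta^2$. Moreover, $\sum r_{ig}^2\le Q+\sum\varepsilon_{gj}^2=O_P(p)$. If some $\alpha_i$ is inactive, then $|\alpha_i|\le p$, and the identity $\sum_jz_{gj}=\theta(Y_{ig}-r_{ig}-\alpha_i)$ shows that
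\begin{equation}\label{forced}
\sum_{j\in T_g}z_{gj}=\zeta\eta+o_P(1)\qquad\text{for every }g.
\end{equation}
The statements below hold with probability tending to one.

For part 1, note that $c>1$, so all summands in (\ref{Qlow}) are positive. If $|A|=k$, then $Q\ge(kc+o_P(1))\eta^2$. If $|A|<k$, then (\ref{forced}) applies and no $T_g$ is empty. In that case a group with $|T_g|=1$ contributes $(\omega+o_P(1))\eta^2$ to (\ref{Qlow}). A group with $|T_g|\ge2$ contributes at least $(2(c-1)+o_P(1))\eta^2$, and $2(c-1)>\omega$ by assumption.

Compare these bounds with (\ref{Qup}). If $m\omega<kc$, we must have $|A|<k$, $|T_g|=1$ for all $g$, and $\sum r_{ig}^2=o_P(\eta^2)$. By (\ref{forced}), $L=(m\zeta^2+o_P(1))\eta^2$. If $m\omega>kc$, we must have $|A|=k$, all $T_g$ empty, and $\sum r_{ig}^2=o_P(\eta^2)$. Then $L=o_P(\eta^2)$.

For part 2 we have $\omega=0$, so $Q\le o_P(\eta^2)$ by (\ref{Qup}). On the event $L\le C\eta^2$, at most $16C$ of the $z_{gj}$ exceed $\eta/4$ in absolute value. Together these contribute at least $-o_P(\eta^2)$ to (\ref{Qlow}). Any other active $\gamma_{gj}$ would contribute at least $(1/2+o_P(1))\eta^2$, and an active $\alpha_1$ would contribute $\Pi\sim\eta^2$. Hence there are no such coefficients. By (\ref{forced}), each of the $m$ groups then contains a $z_{gj}$ with $|z_{gj}|>\eta/4$, which is impossible if $m>16C$.
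\end{proof}

On the scale $\eta^2$ the loss is thus asymptotically nonrandom, as in Appendix A of P\"otscher and Leeb (2009). The worst case lies at the boundary $m\omega=kc$, where the true model is only just displaced. For $k=m=1$ and $c>2$ this boundary is $\zeta=2$, which is the familiar error $8\log q$ of least squares over $q$ candidates. The pole at $c=1$ arises because $m$ can be much larger than $k$.

\subsection{The optimal penalty}

Define $\rho(c)=\infty$ for $c\le1$ and for $c=\infty$, and otherwise
\[
\rho(c)=\frac{c^2}{c-1}\quad(1<c\le2),\qquad
\rho(c)=\frac{c\,(1+\sqrt{c-1})^2}{2(c-1)}\quad(2\le c<\infty).
\]
We have $\rho(c)\ge4$, with equality only for $c=2$. [For the second formula put $x=\sqrt{c-1}$ and use $1+x^2\ge2x$ and $(1+x)^2\ge4x$.]

\begin{theorem}\label{th:penalty}
Suppose that $\Pi=\Pi_p$ satisfies $\Pi/(2\log p)\to c\in[0,\infty]$.
\begin{enumerate}
\item We have $\liminf\RI(X^{(p)},\hat\mu_\Pi)/(2\log p)\ge\rho(c)$. If $c<\infty$, the same holds for $\hat\mu_\psi$.
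\item If $1<c<\infty$, then $\limsup\,\sup_X\RI(X,\hat\mu_\Pi)/(2\log p)\le c^2/(c-1)$.
\end{enumerate}
Consequently,
\[
\sup_X\inf_\Pi\RI(X,\hat\mu_\Pi)\sim\inf_\Pi\sup_X\RI(X,\hat\mu_\Pi)\sim8\log p,
\]
and an arbitrary sequence of penalties satisfies $\sup_X\RI(X,\hat\mu_{\Pi_p})\sim8\log p$ if and only if $\Pi_p\sim4\log p$.
\end{theorem}

\begin{proof}
Part 2 follows from Proposition \ref{pr:finite}. For part 1, first let $1<c<\infty$. Use (\ref{moving}) in one block and set all other coefficients to zero. By Theorem \ref{th:moving}, the limit inferior is at least $m\zeta^2/k$ whenever $(\zeta-1)^2<c-1$ and $m/k<c/\omega$. Letting $m/k$ increase to $c/\omega$ gives the lower bound
\[
\frac{c\,\zeta^2}{c-1+(\zeta-1)^2},\qquad 1<\zeta<1+\sqrt{c-1}.
\]
This expression increases in $\zeta$ up to $\zeta=c$. Since $c\le1+\sqrt{c-1}$ precisely when $c\le2$, its supremum is $\rho(c)$.

For $c=1$, apply part 2 of Theorem \ref{th:moving} with $m$ arbitrarily large.

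For $c<1$, take $\beta=0$. In the identity block each coordinate satisfies $(Y_j-\hat b_j)^2\le\psi(Y_j)\le\Pi$. With $Z$ standard normal, the risk is therefore at least $(p/3)P(|Z|>\sqrt\Pi+1)=p^{1-c+o(1)}$.

For $c=\infty$, let one coefficient in the identity block equal $\sqrt\Pi$, and let all others vanish. The estimator $\hat\mu_\Pi$ sets this coefficient to zero with probability tending to $1/2$, so its risk is at least $(1/2-o(1))\Pi$.

For the final claims, note that every sequence of penalties has a subsequence along which $\Pi_p/(2\log p)$ converges in $[0,\infty]$. Apply part 1 along such subsequences, and apply part 2 with $c=2$.
\end{proof}

The optimal penalty is thus twice the orthogonal one, and its risk inflation is four times as large. Choosing the penalty as a function of the design does not help in the worst case. Nor does SCAD: for a fixed $a$ and any tuning with $\lambda^2=O(\log p)$, its global minimizer has risk inflation at least $(8-o(1))\log p$ under $X^{(p)}$.

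\begin{remark}\normalfont
For a penalty $(2+o(1))\log p$, Theorem \ref{th:penalty} rules out any bound of order $\log p$ that is uniform over designs. [We recall a bound $(4+o(1))\log p$ being stated for such a penalty and general $X$ in Foster and George (1994). A bound of that form is incompatible with the theorem. Nothing in this paper relies on it.]
\end{remark}

\section{An Optimal Selection Procedure\label{s:upper}}

We now drop the requirement that $\hat M$ minimize a penalized sum of squares. We first bound Bayes risks, allowing $\hat M$ to be randomized. We then remove both the prior and the randomization.

\subsection{Bayes risk}

Let $\pi$ be a prior for $\mu$ with finite support in the column space of $X$. Since $X$ has full rank, $\mu$ determines $\beta$ and hence its support $S(\mu)$. Put $K=E|S(\mu)|$, and let $H$ be the Shannon entropy of $S(\mu)$. With $B_t$ an independent standard Brownian motion in $\mathbb R^n$, put
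\[
Z_t=t\mu+B_t,\qquad e(t)=E\|\mu-E[\mu\mid Z_t]\|^2.
\]
We use the following result of Guo, Shamai and Verd\'u (2005): if $E\|\mu\|^2<\infty$, the mutual information between $\mu$ and $Z_t$ is
\begin{equation}\label{immse}
I(\mu;Z_t)=\frac12\int_0^te(r)\,dr.
\end{equation}
The function $e$ is nonincreasing, and it is continuous for the priors considered here.

\begin{lemma}\label{le:area}
For every integer $N\ge2$ there is a $t\in[1/N,1]$ such that
\[
(1+t)e(t)\le\frac{2H+K\log N}{\log(2N/(N+1))}.
\]
\end{lemma}

\begin{proof}
Write $S=S(\mu)$, so that $I(\mu;Z_t)=I(S;Z_t)+I(\mu;Z_t\mid S)$. Given $S$, the estimator $P_SZ_t/t$ has risk $|S|/t$. Apply (\ref{immse}) to $\pi$ and to the conditional priors given $S$. Since $0\le I(S;Z_t)\le H$, we obtain
\[
\int_{1/N}^1e(t)\,dt\le2H+\int_{1/N}^1\frac Kt\,dt=2H+K\log N.
\]
The claim follows because $\int_{1/N}^1(1+t)^{-1}dt=\log(2N/(N+1))$.
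\end{proof}

It therefore suffices to find, for each $t$, a selection rule with Bayes risk roughly $(1+t)e(t)$. Given $t\in(0,1]$, choose $s\in(0,1]$ such that
\begin{equation}\label{st}
t=\frac{2s^2}{1+2s-s^2}.
\end{equation}
This is possible by continuity, and $t\le s$. The rule has three steps.

\begin{enumerate}
\item Add noise to the data by forming $Z=sY+\sqrt{s(1-s)}\,\xi$, where $\xi\sim N(0,I_n)$ is independent of $(\mu,Y)$. Then $(\mu,Z)$ is distributed as $(\mu,Z_s)$.
\item Draw $\tilde\mu$ from the posterior distribution of $\mu$ given $Z$.
\item Draw $\mu_1,\dots,\mu_N$ independently from the conditional distribution of $\mu$ given $\tilde\mu$ \emph{alone}. Select $\hat M=S(\mu_1)\cup\dots\cup S(\mu_N)$.
\end{enumerate}
The final fit $P_{\hat M}Y$ uses the original data. [Selecting on the basis of a noisy copy of $Y$ is familiar from Tian and Taylor (2018). Step 3 is an instance of Maurey's approximation by sampling; see Pisier (1981).]

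\begin{proposition}\label{pr:bayes}
The rule just described satisfies
\[
E\|P_{\hat M}Y-\mu\|^2\le(1+1/N)^2(1+t)e(t)+N(N+1)K.
\]
\end{proposition}

\begin{proof}
The vector $V=Y-Z-(1-s)\mu$ is $N(0,(1-s)I_n)$. It is independent of $(\mu,Z)$, and hence of all the draws. We can write
\[
u=s(\tilde\mu-\mu)+\tilde u,\qquad\tilde u=(Z-s\tilde\mu)+V.
\]
Because $(\tilde\mu,Z)$ is distributed as $(\mu,Z)$, the vector $\tilde u$ is $N(0,I_n)$ and independent of $\tilde\mu$. It is therefore also independent of $\hat M$. Write $P=P_{\hat M}$ and $P^\perp=I_n-P$. Each $\mu_i$ has distribution $\pi$, so
\begin{equation}\label{noise}
E\|P\tilde u\|^2=E|\hat M|\le NK.
\end{equation}

Next, $PY-\mu=D+P\tilde u$ with $D=-P^\perp\mu+sP(\tilde\mu-\mu)$. Put $\bar\mu=E[\mu\mid\tilde\mu]$ and $v=E\|\mu-\bar\mu\|^2$. Given $\tilde\mu$, the true mean $\mu$ is independent of $\mu_1,\dots,\mu_N$. Thus $\mu-\bar\mu$ has conditional mean zero given $(\tilde\mu,P)$, and
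\begin{align*}
E\|D\|^2&=E\|P^\perp\bar\mu\|^2+E\|P^\perp(\mu-\bar\mu)\|^2\\
&\quad+s^2E\|P(\mu-\bar\mu)\|^2+s^2E\|P(\tilde\mu-\bar\mu)\|^2.
\end{align*}
The average of $\mu_1,\dots,\mu_N$ lies in the range of $P$, so the first term is at most $v/N$. The second and third terms add up to at most $v$, because $s\le1$. Hence
\[
E\|D\|^2\le(1+1/N)J,\qquad J=v+s^2E\|\tilde\mu-\bar\mu\|^2.
\]
Lemma \ref{le:spectral} in the appendix shows that $J\le(1+t)e(t)$. Now combine this with (\ref{noise}) and the inequality $\|D+P\tilde u\|^2\le(1+1/N)\|D\|^2+(1+N)\|P\tilde u\|^2$.
\end{proof}

\subsection{A uniform risk bound}

\begin{theorem}\label{th:upper}
For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, with the following property. For all $n$, $p$, and $X$ there exists a (nonrandomized) $\hat\mu\in\mathcal S(X)$ such that, for every $\beta\in\mathbb R^p$ and with $k=k(\beta)$,
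\[
R(\hat\mu,\beta)\le(2+\delta)\,k\log_2(p/k)+C_\delta k.
\]
\end{theorem}

\begin{proof}
Put $h(k)=k\log(p/k)+3k$, which is increasing on $[1,p]$. The weights $2^{-|M|-1}/\binom p{|M|}$ sum to at most one over all $M$, and each is at least $\exp(-h(\max(1,|M|)))$. Consequently, $H\le E\,h(k(\beta))$ for every prior. Define
\[
b_N(k)=\frac{(1+1/N)^2}{\log(2N/(N+1))}\big(2h(k)+k\log N\big)+N(N+1)k.
\]
By Lemma \ref{le:area} and Proposition \ref{pr:bayes}, for every finitely supported prior some randomized rule has Bayes risk at most $E\,b_N(k(\beta))$.

A randomized rule is a family $\chi=(\chi_M)$ of nonnegative functions in $L^\infty(\mathbb R^n)$ that sum to one. These families form a convex, weak$^*$ compact set. With $\phi$ the $N(0,I_n)$ density, the risk
\[
R(\chi,\beta)=\sum_M\int\chi_M(y)\,\|P_My-X\beta\|^2\phi(y-X\beta)\,dy
\]
is affine and weak$^*$ continuous in $\chi$. For a finite set of parameters, the vectors with entries $R(\chi,\beta)-b_N(k(\beta))$ thus form a compact convex set. If this set did not meet the nonpositive orthant, a separating hyperplane would give a prior contradicting the preceding paragraph. Hence the closed sets $\{\chi:R(\chi,\beta)\le b_N(k(\beta))\}$, $\beta\in\mathbb R^p$, have the finite intersection property. By compactness, one rule belongs to all of them.

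It remains to remove the randomization. For $p=1$ we may simply use the full model, so let $p\ge2$. Put $Y_1=x_1'Y/\|x_1\|$, and let $Y^*$ be the projection of $Y$ on the orthogonal complement of $x_1$. Then $Y^*$ is independent of $Y_1$. It follows a regression model with $p-1$ linearly independent regressors and coefficients $\beta_2,\dots,\beta_p$. The randomized rule just obtained for this smaller model can be realized as a function of $Y^*$ and a uniform variable on $[0,1]$.

Replace that variable by the fractional part of $NY_1$. Whatever the mean of $Y_1$, the density of this fractional part is a Riemann sum, with mesh $1/N$, of a normal density with unit variance. By unimodality it is at most $1+1/N$. Finally, add the index $1$ to the selected set. The resulting loss is $(Y_1-EY_1)^2$ plus the loss in the smaller model. Since $b_N$ increases with $k$ and with $p$, the risk is at most
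\[
1+(1+1/N)\,b_N(k(\beta)).
\]
The coefficient of $k\log(p/k)$ in this bound tends to $2/\log2$ as $N\to\infty$. Taking $N$ large, depending only on $\delta$, completes the proof.
\end{proof}

The estimator in Theorem \ref{th:upper} needs no knowledge of $k$. Its leading constant $2/\log2$ is smaller than the constant $4$ in the bound for exponential weights, although it fits only a single model. Since it is obtained from a minimax argument, the theorem does not supply a practical algorithm.

\section{An Impossibility Result for Model Selection\label{s:lower}}

We now show that the factor $1/\log2$ cannot be removed. The obstruction is geometric: every least-squares fit lies on the sphere having the segment from $0$ to $Y$ as a diameter. We choose a design and a prior under which the data cannot identify the true regressor, and under which the posterior mean is close to the center of this sphere.

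\begin{theorem}\label{th:lower}
Let $k=k_p\ge1$ be integers with $p/k\to\infty$. Then there are designs $X$ of rank $p$ such that
\[
\inf_{\hat M}\sup_{\|\beta\|_0=k}R(P_{\hat M}Y,\beta)\ge(2-o(1))\,k\log_2(p/k).
\]
The infimum extends over all selection procedures, including randomized ones.
\end{theorem}

\begin{proof}
In this proof put $q=\lfloor p/k\rfloor$, $\epsilon=(\log q)^{-1/4}$, and $d=\lfloor2\log q/\log(2+\epsilon)\rfloor$. Then $d\sim2\log_2q$. We first construct a design with $q$ columns, exactly one of which is active.

Let $G=(g_1,\dots,g_q)$ be a $d\times q$ matrix with independent $N(0,1)$ entries. Let $\mu=g_U$, where $U$ is uniform on $\{1,\dots,q\}$. For $t>0$ put $Y_t=\sqrt t\,\mu+u$ with $u\sim N(0,I_d)$, and
\[
I(t)=I(\mu;Y_t\mid G),\qquad e(t)=E\|\mu-E[\mu\mid G,Y_t]\|^2.
\]
By (\ref{immse}), applied conditionally on $G$, we have $I(t)=\frac12\int_0^te(r)\,dr$. Unconditionally, $\mu$ is $N(0,I_d)$. Since conditioning reduces differential entropy, $I(1)\le(d/2)\log2$.

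To bound $I(t)$ from below we use the random coding argument of Shannon (1957). Let $f_t$ be the $N(0,(1+t)I_d)$ density, let $\phi$ be the $N(0,I_d)$ density, and put $\iota=\log\{\phi(u)/f_t(Y_t)\}$. Direct computation gives $E\iota=(d/2)\log(1+t)$ and $\Var\iota=dt/(1+t)\le d$. The columns other than $g_U$ are independent of $(\mu,Y_t)$, and $E\phi(y-\sqrt t\,g_j)=f_t(y)$. Jensen's inequality, applied to these columns, gives
\begin{align*}
I(t)&=-E\log\Big\{\frac1q\sum_{j=1}^q\frac{\phi(Y_t-\sqrt t\,g_j)}{\phi(u)}\Big\}\\
&\ge-E\log(q^{-1}+e^{-\iota})\ \ge\ E\min(\log q,\iota)-\log2.
\end{align*}
For $t=1+\epsilon$ we have $E\iota\le\log q$. Hence $I(1+\epsilon)\ge(d/2)\log(2+\epsilon)-\sqrt d-\log2$. Because $e$ is nonincreasing,
\begin{equation}\label{half}
e(1)\ge\frac2\epsilon\big(I(1+\epsilon)-I(1)\big)\ge\frac d2-o(d).
\end{equation}

Now put $Y=Y_1$, $z=\mu-Y/2$, and $\hat z=E[z\mid G,Y]$. Then $E\|z\|^2=d/2$ and $E\|z-\hat z\|^2=e(1)$, so (\ref{half}) gives $E\|\hat z\|^2=o(d)$. Let $P$ be an orthogonal projection that depends on $(G,Y)$ and possibly on independent randomization. Since $\|PY-Y/2\|=\|Y\|/2$ and $E\|Y\|^2=2d$,
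\begin{align*}
E\|PY-\mu\|^2&=\tfrac14E\|Y\|^2+E\|z\|^2-2E[(PY-Y/2)'\hat z]\\
&\ge d-\big(2d\,E\|\hat z\|^2\big)^{1/2}=d-o(d).
\end{align*}
This applies in particular to the Bayes selection rule given $G$. Hence there is a realization of $G$ for which every selection rule has Bayes risk at least $d-o(d)$. Fix such a $G$.

To obtain full rank, replace $g_j$ by $x_j^\theta=(g_j',\theta e_j')'\in\mathbb R^{d+q}$, where $e_j$ is the $j$-th unit vector, and write $P_M^\theta$ for the corresponding projections. Let $G_M$ consist of the columns of $G$ indexed by $M$. As $\theta\to0$, the matrix $P_M^\theta$ converges to the direct sum of the projections on the range of $G_M$ and on the kernel of $G_M$, the latter viewed as a subspace of $\mathbb R^q$. [Decompose the coefficient vector into its components in this kernel and orthogonal to it.] The minimal Bayes risk is
\[
\int\min_M\frac1q\sum_{j=1}^q\|P_M^\theta y-x_j^\theta\|^2\phi(y-x_j^\theta)\,dy,
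\]
where $\phi$ is now the $N(0,I_{d+q})$ density. It converges as $\theta\to0$ by dominated convergence. In the limit the last $q$ observations are pure noise, and the loss is at least the loss in the first $d$ coordinates. For a sufficiently small $\theta>0$, the minimal Bayes risk is therefore still at least $d-o(d)$.

Finally, let $X$ be block diagonal, with $k$ copies of this design and an identity matrix for the remaining columns. Use independent copies of the prior in the $k$ blocks, and set the remaining coefficients to zero. Then $\|\beta\|_0=k$. Every $P_M$ is block diagonal, and within each block the data from the other blocks act only as independent randomization. The Bayes risk of any selection rule is thus at least $k(d-o(d))$.
\end{proof}

\begin{corollary}\label{co:minimax}
We have
\[
\sup_X\inf_{\hat\mu\in\mathcal S(X)}\RI(X,\hat\mu)\sim2\log_2p.
\]
Moreover, if $k=k_p\ge1$ and $k/p\to0$, then
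\[
\sup_X\inf_{\hat\mu\in\mathcal S(X)}\sup_{\|\beta\|_0\le k}R(\hat\mu,\beta)\sim2k\log_2(p/k).
\]
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem \ref{th:lower}, with $k=1$ for the first claim. The upper bounds follow from Theorem \ref{th:upper}, because $\delta$ is arbitrary and $k\log(ep/k)$ increases with $k$.
\end{proof}

The constant has a simple interpretation. For a Gaussian mean in $\mathbb R^d$ with variance $\tau$ per coordinate, the estimators $0$ and $Y$ have Bayes risks $d\tau$ and $d$. Imitating this prior takes about $q=(1+\tau)^{d/2}$ regressors. The ratio of the smaller risk to $2\log q$ is then $\min(\tau,1)/\log(1+\tau)$. It is largest at the boundary $\tau=1$ between keeping and discarding the data, where it equals $1/\log2$. At that point the estimator $Y/2$ has only half the Bayes risk of either, but it is not a least-squares fit. Theorem \ref{th:upper} shows that no other design is asymptotically worse.

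\begin{remark}\normalfont
Foster and George (1994) force an intercept into every model and count it in the denominator of the risk inflation. This convention does not affect our constants. For the upper bounds, project out the intercept, which adds one to the risk. For the lower bounds, adjoin an orthogonal regressor and rotate it into the intercept. The denominator $k$ then becomes $k+1$. This is immaterial, because $k$ and $m$ can be multiplied by a large integer in the proof of Theorem \ref{th:penalty}, and because $k=\lfloor\log p\rfloor$ can be used in Theorem \ref{th:lower}.
\end{remark}

\section{Conclusion\label{s:concl}}

We have determined the worst-case risk inflation of variable selection when the design is unrestricted. For orthogonal regressors, the best penalized least-squares estimator is asymptotically also the best selection procedure, and its risk inflation is $2\log p$. Neither statement survives in general. The best penalty becomes $4\log p$, with risk inflation $8\log p$, while the best selection procedure achieves $2\log_2p$.

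The two losses have different causes. Penalized least squares suffers from nearly collinear regressors, which allow many wrong variables to displace a few correct ones. This becomes visible when the parameter moves on the scale of the threshold. The remaining factor $1/\log2$ is shared by all selection procedures, because a least-squares fit cannot shrink.

Some questions are not settled here. For the suboptimal penalties $2c\log p$ with $c>2$, the bounds in Theorem \ref{th:penalty} do not match. The procedure of Theorem \ref{th:upper} is not explicit, and the error variance has been assumed known. All lower bounds concern least favorable designs; for a particular design, RIC may well perform as it does in the orthogonal case.

\appendix
\section{Appendix}

We prove the inequality used in Proposition \ref{pr:bayes}, in the notation of Section \ref{s:upper}. We need the following consequence of the Hermite expansion, due to Gebelein (1941) in the scalar case. If $\xi_1,\xi_2$ are jointly Gaussian, each $N(0,I_n)$, with cross-covariance $\sqrt\lambda\,I_n$, then
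\begin{equation}\label{gebelein}
\Var E[g(\xi_1)\mid\xi_2]\le\lambda\Var g(\xi_1)
\end{equation}
for every square-integrable $g$. [The conditional expectation multiplies the Hermite component of degree $j$ by $\lambda^{j/2}$.]

\begin{lemma}\label{le:spectral}
Let $\pi$ have finite support, and let $s,t\in(0,1]$ satisfy (\ref{st}). Let $\tilde\mu$ be a posterior draw given $Z_s$, and put $\bar\mu=E[\mu\mid\tilde\mu]$. Then
\[
E\|\mu-\bar\mu\|^2+s^2E\|\tilde\mu-\bar\mu\|^2\le(1+t)e(t).
\]
\end{lemma}

\begin{proof}
On the finite-dimensional space $L^2(\pi)$ define the operator $T$ by $(Tf)(\tilde\mu)=E[f(\mu)\mid\tilde\mu]$. Since $\mu$ and $\tilde\mu$ are conditionally independent and identically distributed given $Z_s$,
\[
\langle f_1,Tf_2\rangle=E\big(E[f_1(\mu)\mid Z_s]\,E[f_2(\mu)\mid Z_s]\big).
\]
Thus $T$ is self-adjoint with eigenvalues $\tau_l\in[0,1]$. They are positive, because distinct translates of a Gaussian density are linearly independent.

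Fix $f\in L^2(\pi)$, and let $f_l$ be its coefficients in an orthonormal eigenbasis of $T$. When $f$ is a coordinate of $\mu$, its contribution to the left-hand side of the lemma is
\begin{equation}\label{Jf}
\|f\|^2-\|Tf\|^2+s^2\|f-Tf\|^2=\sum_lf_l^2(1-\tau_l)\big(1+s^2+(1-s^2)\tau_l\big).
\end{equation}

To bound its contribution to $e(t)$, put $\lambda=t/s\in(0,1]$ and
\[
g=E[f(\mu)\mid Z_t],\qquad\tilde g=E[g\mid Z_s],\qquad\varphi(\mu)=E[g\mid\mu].
\]
The conditional law of $Z_t$ given $(Z_s,\mu)$ does not involve $\mu$. Hence $\tilde g=E[g\mid Z_s,\mu]$ and $E[\tilde g\mid\mu]=\varphi(\mu)$. By (\ref{gebelein}), applied conditionally on $\mu$, we have $\Var(\tilde g\mid\mu)\le\lambda\Var(g\mid\mu)$. Therefore
\begin{align*}
E(f(\mu)-g)^2&=\|f-\varphi\|^2+E\Var(g\mid\mu)\\
&\ge\|f-\varphi\|^2+\lambda^{-1}\big(E\tilde g^2-\|\varphi\|^2\big).
\end{align*}
With $\varphi^*=T^{-1}\varphi$, the Cauchy--Schwarz inequality gives
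\[
\langle\varphi,\varphi^*\rangle=E\big(\tilde g\,E[\varphi^*(\mu)\mid Z_s]\big)\le(E\tilde g^2)^{1/2}\langle\varphi^*,T\varphi^*\rangle^{1/2}.
\]
Since $T\varphi^*=\varphi$, this shows that $E\tilde g^2\ge\langle\varphi,T^{-1}\varphi\rangle$. Expanding in the eigenbasis and minimizing over the coefficients $\varphi_l$, we obtain
\begin{equation}\label{ef}
E(f(\mu)-g)^2\ge\sum_l\Big\{(f_l-\varphi_l)^2+\frac{1-\tau_l}{\lambda\tau_l}\varphi_l^2\Big\}\ge\sum_lf_l^2\,\frac{1-\tau_l}{1-(1-\lambda)\tau_l}.
\end{equation}

It remains to compare (\ref{Jf}) and (\ref{ef}) term by term. Put $A=1+2s-s^2$. By (\ref{st}), $1-\lambda=(1-s^2)/A$ and $1+t=(1+s)^2/A$. With $w=(1-s^2)\tau_l$,
\begin{align*}
\big(1+s^2+(1-s^2)\tau_l\big)\big(1-(1-\lambda)\tau_l\big)&=\frac{(1+s^2+w)(A-w)}{A}\\
&\le\frac{(1+s)^2}{A}=1+t,
\end{align*}
because the two factors in the numerator add up to $2(1+s)$. Hence (\ref{Jf}) is at most $(1+t)E(f(\mu)-g)^2$. Summing over the $n$ coordinates of $\mu$ proves the lemma.
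\end{proof}

\section*{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abramovich, F., Benjamini, Y., Donoho, D.~L. \& I.~M. Johnstone (2006): Adapting to unknown sparsity by controlling the false discovery rate. \emph{Annals of Statistics} 34, 584--653.

Abramovich, F. \& V. Grinshtein (2010): MAP model selection in Gaussian regression. \emph{Electronic Journal of Statistics} 4, 932--949.

Birg\'e, L. \& P. Massart (2001): Gaussian model selection. \emph{Journal of the European Mathematical Society} 3, 203--268.

Birg\'e, L. \& P. Massart (2007): Minimal penalties for Gaussian model selection. \emph{Probability Theory and Related Fields} 138, 33--73.

Donoho, D.~L. \& I.~M. Johnstone (1994): Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81, 425--455.

Fan, J. \& R. Li (2001): Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association} 96, 1348--1360.

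Foster, D.~P. \& E.~I. George (1994): The risk inflation criterion for multiple regression. \emph{Annals of Statistics} 22, 1947--1975.

Gebelein, H. (1941): Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Zeitschrift f\"ur Angewandte Mathematik und Mechanik} 21, 364--379.

Guo, D., Shamai, S. \& S. Verd\'u (2005): Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Transactions on Information Theory} 51, 1261--1282.

Guo, Y., Ghosh, S., Weng, H. \& A. Maleki (2024): A note on the minimax risk of sparse linear regression. arXiv:2405.05344.

Leung, G. \& A.~R. Barron (2006): Information theory and mixing least-squares regressions. \emph{IEEE Transactions on Information Theory} 52, 3396--3410.

Pisier, G. (1981): Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Expos\'e 5. \'Ecole Polytechnique.

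P\"otscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum likelihood estimators: The LASSO, SCAD, and thresholding. \emph{Journal of Multivariate Analysis} 100, 2065--2082.

Rigollet, P. \& A.~B. Tsybakov (2011): Exponential screening and optimal rates of sparse estimation. \emph{Annals of Statistics} 39, 731--771.

Shannon, C.~E. (1957): Certain results in coding theory for noisy channels. \emph{Information and Control} 1, 6--25.

Su, W. \& E. Cand\`es (2016): SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Annals of Statistics} 44, 1038--1068.

Tian, X. \& J. Taylor (2018): Selective inference with a randomized response. \emph{Annals of Statistics} 46, 679--710.

Verzelen, N. (2012): Minimax risks for sparse regressions: Ultra-high dimensional phenomenons. \emph{Electronic Journal of Statistics} 6, 38--90.

Wu, Z. \& H.~H. Zhou (2013): Model selection and sharp asymptotic minimaxity. \emph{Probability Theory and Related Fields} 156, 165--191.

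\end{document}
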